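\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm:coherent}{Theorem \ref{coherent}}
\newtheorem*{thm:stacks}{Theorem \ref{stacks}}
\newtheorem*{thm:smooth}{Theorem \ref{smooth}}
\newtheorem*{cor:groups}{Corollary \ref{groups}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{set}{Setup}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
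\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathrm D}
\newcommand{\Dsg}{\mathrm D_{\mathrm{sg}}}
\newcommand{\OO}{\mathscr O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Govorov--Lazard theorem and the singularity category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when every flat object in an abstract module category is a direct limit of dualizable objects. For a coherent monoid in a tensor category generated by dualizable objects, this happens precisely when the cohomology of the tensor category acts T-nilpotently on the singularity category of the monoid. A variant of the criterion holds without coherence. On a noetherian algebraic stack with the resolution property, the same condition decides whether every locally projective sheaf is a summand of a transfinite extension of vector bundles. If the stack is smooth over a noetherian scheme, the condition holds if and only if the stack is regular at each point of positive characteristic whose stabilizer is not linearly reductive. We give applications to representations of group schemes and to comodules.
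\end{abstract}

\maketitle

\section{Introduction}

Govorov \cite{Gov} and Lazard \cite{Laz} proved that a flat module over a ring is a direct limit of finitely generated projective modules. In a category with a tensor product, the natural replacements for finitely generated projective modules are the dualizable objects, and the following is known about their direct limits.
\begin{enumerate}
\item For complexes of modules, Christensen and Holm \cite{CH} showed that one obtains exactly the semi-flat complexes. Over a commutative noetherian ring, these are all the complexes of flat modules if and only if the ring is regular, by Iacob and Iyengar \cite{II}.
\item For quasi-coherent sheaves, Crawley-Boevey \cite[(5.4)]{CB} showed that one obtains all flat sheaves on a non-singular curve or surface. In the presence of the resolution property, Sch\"appi \cite{Sch} obtained the structure sheaves of flat affine covers; see also \cite{Bra,BHM}. Other versions of the theorem use countably presented flat objects in place of vector bundles \cite{EGO,PS,Pos}.
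\item For modules over a monoid in a tensor category generated by dualizable objects, Bak \cite{Bak} showed, under a finiteness assumption on the unit, that one obtains exactly the \emph{semi-flat} modules. These are the flat modules whose tensor product with every ``acyclic'' module has no first cohomology.
\end{enumerate}
The result in (3) does not say whether the Govorov--Lazard theorem itself holds in a given category, that is, whether every flat module is semi-flat. In Section~\ref{sec:criterion} we give a necessary and sufficient condition for this.

The condition compares two sources of infinite homological dimension. The first belongs to the tensor category $\C_0$. A resolution of the unit $1$ by dualizable objects, with syzygies $Z_n$, determines classes $u_n\in\Ext^n(1,Z_n)$, each obtained from the previous one by multiplication with a class of degree one. The second belongs to the monoid $A$. It is the singularity category $\Dsg(A)$, the bounded derived category of finitely presented modules modulo complexes of dualizable ones. The classes $u_n$ act on it. Borrowing a term from Bass \cite{Bass}, we say that \emph{cohomology acts T-nilpotently} if, for every resolution of the unit, each object of $\Dsg(A)$ is annihilated by some $u_n$.

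\begin{thm:coherent}
Let $\C_0$ and $A$ be as in Setup~\ref{setup1}, with $A$ right coherent. Every flat left $A$-module is a direct limit of dualizable modules if and only if cohomology acts T-nilpotently on $\Dsg(A)$.
\end{thm:coherent}

This is deduced from Theorem~\ref{main}, which applies to every monoid. The condition holds trivially if $\Dsg(A)=0$, or if $\C_0$ has finite cohomological dimension. The main point is that it is also necessary. From an object of $\Dsg(A)$ on which no $u_n$ vanishes we build an explicit flat module that is not a direct limit of dualizable ones.

In Section~\ref{sec:stacks} we turn to algebraic stacks. Bak \cite[\S5.5]{Bak} also asks for a description of the \emph{semi-projective} sheaves, which are the summands of transfinite extensions of vector bundles. They are locally projective, that is, infinite-dimensional vector bundles in the sense of Drinfeld \cite{Dri}. The converse was proved for the projective line in \cite{EEG}. In general it is governed by the same criterion.

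\begin{thm:stacks}
Let $X$ be a noetherian algebraic stack with affine diagonal and the resolution property. The following are equivalent.
\begin{enumerate}
\item[(i)] Every flat quasi-coherent sheaf is a direct limit of vector bundles.
\item[(ii)] Every locally projective quasi-coherent sheaf is semi-projective.
\item[(iii)] Cohomology acts T-nilpotently on $\Dsg(X)$.
\end{enumerate}
\end{thm:stacks}

Call a point of $X$ \emph{wild} if it has positive characteristic and its geometric stabilizer is not linearly reductive. For a large class of stacks we obtain a geometric answer.

\begin{thm:smooth}
Let $X$ be as above. If $X$ is regular at every wild point, then the conditions of Theorem~\ref{stacks} hold. If $X$ is smooth over a noetherian scheme, then the converse is true as well.
\end{thm:smooth}

The smoothness assumption cannot be dropped (Example~\ref{swap}). Section~\ref{sec:examples} contains this and other examples, including flat comodules over $MU_*MU$ and the following statement in integral representation theory.

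\begin{cor:groups}
Let $R$ be a commutative noetherian ring and $G$ a finite group. Every $R$-flat $RG$-module is a direct limit of $RG$-lattices if and only if $R_\p$ is regular for every prime $\p$ containing $|G|$.
\end{cor:groups}

\section{Preliminaries}

\subsection{Dualizable modules}
We work in the setting of \cite[\S4]{Bak}.

\begin{set}\label{setup1}
Let $(\C_0,\otimes,1)$ be a closed symmetric monoidal Grothendieck category. Assume that $1$ is finitely presented and that the dualizable objects generate $\C_0$. Let $A$ be a monoid in $\C_0$, and let ${}_A\C$ and $\C_A$ be the categories of left and right $A$-modules. We write $\Gamma=\C_0(1,-)$.
\end{set}

A left module $M$ is \emph{flat} if $-\otimes_AM\colon\C_A\to\C_0$ is exact. Let ${}_A[-,-]$ be the $\C_0$-valued Hom, and put $S^*={}_A[S,A]$. A left module $S$ is \emph{dualizable} if the canonical map $S^*\otimes_AM\to{}_A[S,M]$ is an isomorphism for all $M$. The same terms are used for right modules. We need the following facts from \cite[Prop.~4 and Lemmas 5--8]{Bak}.
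\begin{itemize}
\item Dualizable modules are flat and finitely presented, and they generate. They are closed under finite sums and under tensoring with dualizable objects of $\C_0$.
\item The functor $(-)^*$ is a duality between dualizable left and right modules. For dualizable $S\in{}_A\C$ and $V\in\C_A$ there are natural isomorphisms
\[
\Gamma(N\otimes_AS)\cong\Hom(S^*,N),\qquad \Gamma(V\otimes_AM)\cong\Hom(V^*,M).
\]
\end{itemize}
A module is a direct limit of dualizable modules if and only if every map to it from a finitely presented module factors through a dualizable one \cite[(4.1)]{CB}.

Complexes are indexed cohomologically, and tensor products of complexes are totalized with direct sums. Everything proved for modules applies to objects of $\C_0$, by taking $A=1$.

\begin{lemma}\label{basic}
Let $0\to N'\to N\to N''\to0$ be an exact sequence of right modules.
\begin{enumerate}
\item[(a)] If $N''$ is flat, the sequence stays exact under $-\otimes_AM$ for every $M$.
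\item[(b)] If $N$ and $N''$ are dualizable, then so is $N'$, and the dual sequence is exact.
\item[(c)] If a bounded above complex $Q$ of dualizable modules is exact in degrees $>n$, then the module of cycles $Z^n(Q)$ is dualizable.
\item[(d)] If $T$ is an exact bounded above complex of dualizable objects of $\C_0$, then $Y\otimes T$ is exact for every complex $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $M$ as a quotient of a flat module and apply the snake lemma.

For (b), put $P=\coker(N''^*\to N^*)$. By (a) we have
\[
{}_A[P,M]=\ker(N\otimes_AM\to N''\otimes_AM)=N'\otimes_AM .
\]
Taking $M=A$ gives $P^*=N'$, and the displayed identification is then the canonical map $P^*\otimes_AM\to{}_A[P,M]$. Thus $P$ is dualizable. So $N'=P^*$ is dualizable and $P=N'^*$, which proves (b). Part (c) follows from (b) by descending induction.

If $Y$ is a single object, (d) follows from (a) and (c). It therefore holds when $Y$ has zero differential. A general $Y$ is an extension of two such complexes, formed by its boundaries and its cycles, and $-\otimes T$ is an exact functor on complexes.
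\end{proof}

\subsection{Perfect complexes}
The next lemma is a form of the usual inductive construction of resolutions; compare \cite[1.9.5]{TT}.

\begin{lemma}\label{refine}
Let $s\colon X\to Q$ be a quasi-isomorphism, where $Q$ is a bounded complex of dualizable modules. There is a quasi-isomorphism $g\colon Q'\to X$, where $Q'$ is a bounded above complex of dualizable modules. For $a\ll0$, the canonical truncation $\tau_{\ge a}Q'$ also consists of dualizable modules.
\end{lemma}

\begin{proof}
Suppose that $Q'$ and $g$ have been constructed in degrees $>n$, in such a way that $\cone(g)$ is exact in degrees $>n$. For $n\gg0$ we can start with $Q'=0$. The complex $\cone(g)$ is quasi-isomorphic to $\cone(sg)$, so $H^n(\cone(g))$ is finitely generated by Lemma~\ref{basic}(c). Choose a dualizable $Q'^n$ and a map $Q'^n\to Z^n(\cone(g))$ that is onto this cohomology module. Its two components extend the differential and $g$ to degree $n$, and the new cone is exact in degree $n$. The last assertion follows from Lemma~\ref{basic}(c), applied to the final complex $\cone(sg)$.
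\end{proof}

Thus every morphism $Q\to Y$ in the derived category is represented by a chain map $Q'\to Y$, where $Q'$ is a bounded above complex of dualizable modules with a quasi-isomorphism to $Q$. If $Y$ is bounded, then $Q'$ can be taken bounded.

\begin{defn}
An object of $\D^-(\C_A)$ is \emph{perfect} if it is isomorphic to a bounded complex of dualizable modules. A morphism is \emph{stably zero} if it factors through a perfect complex.
\end{defn}

By the preceding paragraph, the perfect complexes form a triangulated subcategory. A morphism is therefore stably zero if and only if it vanishes in the Verdier quotient of $\D^-(\C_A)$ by this subcategory.

We call $A$ \emph{right coherent} if the finitely presented right modules are closed under kernels. In that case the construction in Lemma~\ref{refine} shows that every bounded complex with finitely presented cohomology is isomorphic to a bounded above complex of dualizable modules. Following Buchweitz \cite{Buc} and Orlov \cite{Orl}, we define the \emph{singularity category} $\Dsg(A)$ as the quotient of the category of these complexes by the perfect ones. Brutal truncation shows that every object of $\Dsg(A)$ is isomorphic to a shift of a finitely presented module.

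Finally, each left module $M$ defines a cohomological functor on $\D^-(\C_A)$,
\[
H_M(X)=\Hom_{\D(\C_0)}(1,X\otimes_A^{\mathbf L}M).
\]
Here the derived tensor product is computed with a flat resolution of $M$. It agrees with the ordinary one if $M$ is flat, or if $X$ is a bounded above complex of flat modules.

\section{The criterion in abstract module categories}\label{sec:criterion}

Throughout this section we use Setup~\ref{setup1}.

\begin{defn}\label{resolution}
A \emph{resolution of the unit} is a complex $L=(\cdots\to L_1\to L_0)$ of dualizable objects of $\C_0$, with $L_j$ in degree $-j$, together with a quasi-isomorphism $L\to1$. Put $Z_0=1$ and $Z_{n+1}=\ker(L_n\to Z_n)$. Let $T$ be the exact complex $\cone(L\to1)$, and let
\[
T_n=(L_{n-1}\to\cdots\to L_0\to1)\subseteq T ,
\]
with $1$ in degree zero. We write $\iota_n\colon1\to T_n$ for the inclusion and $u_n\colon T_n^*\to1$ for its dual.
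\end{defn}

By Lemma~\ref{basic}, the objects $Z_n$ are dualizable, and $T_n\cong Z_n[n]$ and $T_n^*\cong Z_n^*[-n]$ in the derived category. Up to sign, $u_n$ corresponds to the class in $\Ext^n(1,Z_n)$ of the extension $0\to Z_n\to L_{n-1}\to\cdots\to L_0\to1\to0$.

For a complex $X$ of right modules we have a natural map $X\otimes u_n\colon X\otimes T_n^*\to X$. The functor $-\otimes T_n^*$ preserves quasi-isomorphisms and perfect complexes, so this construction passes to the Verdier quotient. Moreover, adjunction gives
\begin{equation}\label{adj}
H_M(X\otimes T_n^*)\cong\Hom_{\D(\C_0)}(T_n,X\otimes^{\mathbf L}_AM),
\end{equation}
and under this isomorphism $H_M(X\otimes u_n)$ becomes composition with $\iota_n$.

\begin{defn}
A morphism $f\colon V\to X$ in $\D^-(\C_A)$ is \emph{annihilated by} $L$ if $f\circ(V\otimes u_n)$ is stably zero for some $n$. If $A$ is right coherent, we say that \emph{cohomology acts T-nilpotently on} $\Dsg(A)$ if the identity of every object of $\Dsg(A)$ is annihilated by every resolution of the unit.
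\end{defn}

The main lemma plays the role of Nakayama's lemma for T-nilpotent ideals. Modulo perfect complexes, a cohomology class is divisible by all the $u_n$ of a suitable resolution, and so it vanishes if one of them acts as zero.

\begin{lemma}\label{nakayama}
Let $V$ be a bounded above complex of dualizable right modules, and let $f\colon V\to X$ be annihilated by every resolution of the unit. Let $M$ be a left module and $\alpha\in H_M(V)$. Then there is a morphism $Q\to X$, with $Q$ perfect, such that $H_M(f)(\alpha)$ lifts to $H_M(Q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{refine}, $\alpha$ is represented by a chain map $\lambda\colon L\to V\otimes_AM$, where $L$ is a bounded above complex of dualizable objects with a quasi-isomorphism to $1$. By Lemma~\ref{basic}(c) we may replace $L$ by $\tau_{\le0}L$, and so assume that it is a resolution of the unit. Choose $n$ such that $f\circ(V\otimes u_n)$ is stably zero.

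Let $V'=V/V^{>-n}$ and $L'=L/L^{>-n}$ be the brutal truncations. Then $\lambda$ induces a map $L'\to V'\otimes_AM$. Since $T_n=\cone(L^{>-n}\to1)$, the morphism $1\cong L\to L'$ is isomorphic to $\iota_n$. By \eqref{adj}, the image of $\alpha$ in $H_M(V')$ therefore lies in the image of $H_M(V'\otimes u_n)$.

Let $X'$ be a cone of $V^{>-n}\to V\to X$, and choose $f'\colon V'\to X'$ compatible with $f$. The complex $V^{>-n}$ is perfect, so $V\to V'$ and $X\to X'$ are isomorphisms in the Verdier quotient. Hence $f'\circ(V'\otimes u_n)$ is stably zero. Say it factors through $g\colon Q'\to X'$ with $Q'$ perfect. By the previous paragraph, the image of $H_M(f)(\alpha)$ in $H_M(X')$ comes from $H_M(Q')$. So $H_M(f)(\alpha)$ is killed by the composite $X\to X'\to\cone(g)$. The fibre $Q$ of this composite is perfect by the octahedral axiom, and the class lifts to $H_M(Q)$.
\end{proof}

Next we pass from perfect complexes to single modules.

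\begin{lemma}\label{single}
Let $F$ be a flat left module, $K$ a right module, and $\sigma\in\Gamma(K\otimes_AF)$. Suppose that $\sigma$ lifts to $H_F(Q)$ along a morphism $Q\to K$ with $Q$ perfect. Then $\sigma$ lifts to $\Gamma(W\otimes_AF)$ along a homomorphism $W\to K$ with $W$ dualizable.
\end{lemma}

\begin{proof}
We may assume that $Q$ is a bounded complex of dualizable modules and that $Q\to K$ is a chain map. It factors through $Q/Q^{>0}$, so we may also assume that $Q$ is concentrated in degrees $\le0$. Let $\tau\in H_F(Q)$ lift $\sigma$. Represent $\tau$ by a chain map $B\to Q\otimes_AF$, where $B$ is a bounded complex of dualizable objects of $\C_0$ with a quasi-isomorphism $B\to1$.

Put $Q'=Q\otimes B^*$. By Lemma~\ref{basic}(b,d), the induced map $Q\to Q'$ is a quasi-isomorphism. Thus $Q'$ is exact in positive degrees, and $W=Z^0(Q')$ is dualizable. Our chain map is a $0$-cycle of $\Gamma(Q'\otimes_AF)$. As $F$ is flat, it is an element of $\Gamma(W\otimes_AF)$, and its image in $H_F(Q')\cong H_F(Q)$ is $\tau$. The composite $W\to Q'\cong Q\to K$ is a morphism between modules in the derived category, so it is a homomorphism. It has the required property.
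\end{proof}

For the converse we need a supply of flat modules. Let $V=(\cdots\to V^{-1}\to V^0)$ be a complex of dualizable right modules and $L$ a resolution of the unit. Define
\[
F(V,L)=Z^0(V^*\otimes T).
\]
Duals of resolutions were used by J{\o}rgensen \cite{Jor} and Neeman \cite{Nee} to generate homotopy categories of projective modules. Here the exact complex $T$ serves to fold $V^*$ into a single module.

\begin{prop}\label{fold}
The left module $F(V,L)$ is flat. If it is a direct limit of dualizable modules, then the projection $\eps\colon V\to H^0(V)$ is annihilated by $L$.
\end{prop}

\begin{proof}
Put $Y=V^*\otimes T$ and $F=F(V,L)$. The terms of $Y$ are direct sums of dualizable modules, so they are flat. For each right module $N$, the complex $N\otimes_AY=(N\otimes_AV^*)\otimes T$ is exact by Lemma~\ref{basic}(d). In particular $F\cong\coker(Y^{-2}\to Y^{-1})$, and hence
\begin{equation}\label{cycles}
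N\otimes_AF\cong\coker(N\otimes_AY^{-2}\to N\otimes_AY^{-1})\cong Z^0(N\otimes_AY).
\end{equation}
So the right exact functor $-\otimes_AF$ is a subfunctor of the exact functor $-\otimes_AY^0$. It follows that $F$ is flat.

Put $K=H^0(V)$. The module $(V^0)^*\otimes1$ is a summand of $Y^0$, so we may regard $\eps\in\Hom(V^0,K)$ as an element of $\Gamma(K\otimes_AY^0)$. It is a cycle, because $\eps$ vanishes on the image of $V^{-1}$ and $T$ is zero in positive degrees. By \eqref{cycles} it belongs to $\Gamma(K\otimes_AF)$.

Suppose that $F$ is a direct limit of dualizable modules. As $\Gamma(K\otimes_A-)$ preserves direct limits, there are a dualizable $S$, a map $g\colon S\to F$ and an element $\tau\in\Gamma(K\otimes_AS)=\Hom(S^*,K)$ with $\eps=(K\otimes g)(\tau)$. Regard $g$ as a chain map $S\to Y$. Since $S$ is finitely presented, $g$ factors through the degreewise split subcomplex $V^*\otimes T_n$ for some $n$. This subcomplex consists of dualizable modules, so $g$ has a dual chain map $g^*\colon V\otimes T_n^*\to S^*$. The equation $\eps=(K\otimes g)(\tau)$ now reads
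\[
\eps\circ(V\otimes u_n)=\tau\circ g^*.
\]
Thus the left-hand side factors through the dualizable module $S^*$.
\end{proof}

\begin{thm}\label{main}
Let $\C_0$ and $A$ be as in Setup~\ref{setup1}. The following are equivalent.
\begin{enumerate}
\item[(i)] Every flat left $A$-module is a direct limit of dualizable modules.
\item[(ii)] For every complex $V=(\cdots\to V^{-1}\to V^0)$ of dualizable right modules, the projection $V\to H^0(V)$ is annihilated by every resolution of the unit.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{fold} shows that (i) implies (ii). Assume (ii), and let $F$ be flat. We claim that, for every right module $K$, each $\sigma\in\Gamma(K\otimes_AF)$ lifts to $\Gamma(W\otimes_AF)$ along some map $W\to K$ with $W$ dualizable.

Put $K_0=K$, $Z_0=1$ and $\varphi_0=\sigma$. Suppose given $\varphi_n\colon Z_n\to K_n\otimes_AF$ with $Z_n$ dualizable. Choose an epimorphism $\widetilde V\to K_n$ from a direct sum of dualizable modules. The pullback of $\widetilde V\otimes_AF\to K_n\otimes_AF$ along $\varphi_n$ is an epimorphism onto the finitely generated object $Z_n$. Hence there are a dualizable $L_n$, an epimorphism $L_n\to Z_n$, and a map $\lambda_n\colon L_n\to\widetilde V\otimes_AF$ lifting $\varphi_n$. As $L_n$ is finitely presented, $\lambda_n$ lands in $V^{-n}\otimes_AF$ for a finite subsum $V^{-n}\subseteq\widetilde V$. Put
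\[
Z_{n+1}=\ker(L_n\to Z_n),\qquad K_{n+1}=\ker(V^{-n}\to K_n).
\]
Then $Z_{n+1}$ is dualizable. Since $F$ is flat, $\lambda_n$ restricts to a map $\varphi_{n+1}\colon Z_{n+1}\to K_{n+1}\otimes_AF$, and we can continue.

We obtain a resolution $L$ of the unit, a complex $V$ with a chain map $f\colon V\to K$, and a chain map $\lambda\colon L\to V\otimes_AF$. The latter represents a class in $H_F(V)$ that maps to $\sigma$. As $f$ factors through $H^0(V)$, it is annihilated by every resolution of the unit. The claim now follows from Lemmas \ref{nakayama} and \ref{single}.

The rest is Lazard's argument, in the form given in \cite{CH} and \cite[Lemma~4]{Bak}. Let $h\colon P\to F$ be a map from a finitely presented module. Choose a presentation $S_1\to S_0\to P\to0$ by dualizable modules and put $K=\ker(S_0^*\to S_1^*)$. Flatness gives $\Gamma(K\otimes_AF)=\Hom(P,F)$. By the claim, $h$ lifts along some $W\to K$ to an element $w$ of $\Gamma(W\otimes_AF)=\Hom(W^*,F)$. The dual of $W\to K\to S_0^*$ vanishes on the image of $S_1$, so it induces $v\colon P\to W^*$. The maps $wv$ and $h$ agree after composition with the epimorphism $S_0\to P$. Hence $h=wv$, and (i) follows.
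\end{proof}

\begin{thm}\label{coherent}
Let $\C_0$ and $A$ be as in Setup~\ref{setup1}, with $A$ right coherent. Every flat left $A$-module is a direct limit of dualizable modules if and only if cohomology acts T-nilpotently on $\Dsg(A)$.
\end{thm}

\begin{proof}
It suffices to test T-nilpotence on finitely presented modules $K$. Condition (ii) of Theorem~\ref{main}, applied to a resolution $V$ of $K$, says that the identity of $K$ is annihilated by every resolution of the unit. Conversely, for any $V$ as in (ii) the module $K=H^0(V)$ is finitely presented, and $V\otimes T_n^*\to V\to K$ factors through $K\otimes u_n$.
\end{proof}

\begin{remark}
Suppose that $\Ext^n(1,-)$ vanishes on dualizable objects for some $n\ge1$. Then $u_n=0$ in $\D(\C_0)$, and $V\otimes u_n=0$ by Lemmas \ref{refine} and \ref{basic}(d). So Theorem~\ref{main}(ii) holds for every $A$. The criterion is thus designed for the case of infinite cohomological dimension, where the answer depends on $A$.
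\end{remark}

\section{Algebraic stacks}\label{sec:stacks}

\begin{set}\label{setup2}
Let $X$ be a noetherian algebraic stack with affine diagonal. Assume that $X$ has the \emph{resolution property}: every coherent sheaf is a quotient of a vector bundle (of finite rank). Fix a smooth surjection $p\colon\Spec R\to X$.
\end{set}

The assumption on the diagonal is automatic if the stabilizers are affine \cite{Tot,Gro}. The category $\C_0=\QCoh(X)$ with $A=\OO_X$ satisfies Setup~\ref{setup1}. It is locally noetherian, and its dualizable objects are the vector bundles. We write $\Dsg(X)$ for the singularity category. Since $p$ is affine, the projection formula shows that $-\otimes F$ is exact if and only if $p^*F$ is a flat $R$-module. So flatness has its usual meaning. We freely use the equivalence $\D^+(\QCoh(X))\simeq\D^+_{\mathrm{qc}}(X)$ of \cite[Thm.~C.1]{HNR}.

\subsection{Locally projective sheaves}
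A quasi-coherent sheaf $P$ is \emph{locally projective} if $p^*P$ is projective. As in \cite{Bak}, a sheaf $E$ is \emph{acyclic} if $\Ext^1(W,E)=0$ for all vector bundles $W$, and $P$ is \emph{semi-projective} if $\Ext^1(P,E)=0$ for all acyclic $E$. The semi-projective sheaves are the summands of transfinite extensions of vector bundles, and they are direct limits of vector bundles \cite[Props.~2 and 3]{Bak}. In particular they are locally projective.

By Lemma~\ref{refine}, each class in $\Ext^{a+b}(W,E)$, with $W$ a vector bundle and $a,b\ge0$, factors as
\begin{equation}\label{factor}
W\longrightarrow W'[a]\longrightarrow E[a+b]
\end{equation}
for a vector bundle $W'$, namely a syzygy in a suitable resolution of $W$. Hence an acyclic $E$ satisfies $\Ext^j(W,E)=0$ for all $j\ge1$.

\begin{thm}\label{stacks}
Let $X$ be as in Setup~\ref{setup2}. The following are equivalent.
\begin{enumerate}
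\item[(i)] Every flat quasi-coherent sheaf is a direct limit of vector bundles.
\item[(ii)] Every locally projective quasi-coherent sheaf is semi-projective.
\item[(iii)] Cohomology acts T-nilpotently on $\Dsg(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (i) and (iii) are equivalent by Theorem~\ref{coherent}.

Assume (ii). For any resolution $L$ of the unit, $p^*T$ is an exact bounded above complex of projective modules, so it is contractible. Then $p^*(V^*\otimes T)$ is a contractible complex of projective modules, and $F(V,L)$ is locally projective. It is therefore a direct limit of vector bundles, and Proposition~\ref{fold} gives (iii).

Now assume (i) and (iii). Let $E$ be acyclic and $P$ locally projective. We prove $\Ext^1(P,E)=0$ in three steps.

\emph{Step 1: $H_E(N[1])=0$ for every coherent $N$.} By (iii) and Lemma~\ref{nakayama}, every class in $H_E(N[1])$ comes from a perfect complex $Q\to N[1]$. As in the proof of Lemma~\ref{single}, we can take $Q$ to be a bounded complex of vector bundles in degrees $\le-1$. Then $H_E(Q)=0$, because $H_E(W[j])=\Ext^j(W^*,E)=0$ for every vector bundle $W$ and $j\ge1$.

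\emph{Step 2: the case where $P$ is the union of a sequence of coherent subsheaves.} By (i), the inclusion of each of these subsheaves factors through a vector bundle, whose image lies in a later subsheaf. So $P$ is the direct limit of a sequence $W_1\to W_2\to\cdots$ of vector bundles.

Fix $i$. As $p^*P$ is a summand of a free module, the map $p^*W_i\to p^*P$ is fixed by an endomorphism of $p^*P$ that factors through a finite free module, and hence through some $p^*W_j$. After enlarging $j$, the transition map $p^*W_i\to p^*W_j$ then factors through $p^*W_i\to p^*P$. It follows that the images of the maps $W_l^*\to W_i^*$ are the same for all $l\ge j$.

Passing to a subsequence, we may thus assume that the images $I_i$ of $W_{i+1}^*\to W_i^*$ form a tower of epimorphisms $I_{i+1}\to I_i$. By Step 1, the maps $H_E(I_{i+1})\to H_E(I_i)$ are surjective. This tower of groups is interleaved with the tower $H_E(W_i^*)=\Hom(W_i,E)$, so $\varprojlim^1\Hom(W_i,E)=0$. The exact sequence $0\to\bigoplus W_i\to\bigoplus W_i\to P\to0$ now gives $\Ext^1(P,E)=0$.

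\emph{Step 3: the general case.} We use the filtration argument known for schemes \cite{EGPT}. By Kaplansky's theorem \cite{Kap}, $p^*P$ is a direct sum of countably generated projective modules. Every countable subset of $p^*P$ lies in a countable subsum, and also in the pullback of a countable union of coherent subsheaves of $P$. If $P\ne0$, alternating these two enlargements produces a non-zero subsheaf $P'\subseteq P$ as in Step 2 such that $p^*P'$ is a subsum. Repeating this with $P/P'$, and continuing transfinitely, we write $P$ as a transfinite extension of locally projective sheaves as in Step 2. Eklof's lemma (see \cite{SS}) gives $\Ext^1(P,E)=0$.
\end{proof}

\subsection{Singular points and wild points}
Recall that a point of $X$ is \emph{wild} if its characteristic is positive and its geometric stabilizer is not linearly reductive. The stack $X$ is \emph{regular at} $x$ if $R$ is regular at a point over $x$.

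We use the following theorem of Hall and Rydh \cite[Thm.~C]{HR}: if a noetherian algebraic stack $Z$ with affine stabilizers has no wild points, then there is an integer $c$ such that $H^i(Z,M)=0$ for all $i>c$ and all quasi-coherent $M$.

\begin{prop}\label{sufficient}
If $X$ is regular at every wild point, then cohomology acts T-nilpotently on $\Dsg(X)$.
\end{prop}

\begin{proof}
Let $K$ be coherent, and choose a resolution by vector bundles with syzygies $K_n$. The open substacks on which the $K_n$ are locally free increase with $n$. They stabilize at an open substack $j\colon U\to X$ containing all regular points. Replacing $K$ by a syzygy, which in $\Dsg(X)$ is a shift of $K$, we may assume that $K$ is locally free on $U$.

The reduced complement $Z$ of $U$ has no wild points. So there is a $c$ with $H^i(X,M)=0$ for $i>c$ and all quasi-coherent $M$ supported on $Z$. Indeed, for coherent $M$ one filters by powers of the ideal of $Z$, and cohomology commutes with direct limits. Let $\mathbf R\Gamma_ZM$ denote the fibre of $M\to\mathbf Rj_*j^*M$. For a quasi-coherent sheaf $M$, its cohomology sheaves are supported on $Z$ and lie in a bounded range independent of $M$. We can therefore fix $n\ge1$ such that $H^n(X,M)\to H^n(U,M)$ is surjective for all quasi-coherent $M$.

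Let $\eta\colon K\to K_n[n]$ be the class of the resolution; its fibre is perfect. Put $\mathcal H=\sHom(K,K_n)$. The canonical map $H^n(X,\mathcal H)\to\Ext^n(K,K_n)$ becomes an isomorphism when $X$ is replaced by $U$. By the choice of $n$, we can subtract from $\eta$ the image of a class in $H^n(X,\mathcal H)$ and obtain
\[
\xi\colon K\to K_n[n]\quad\text{with}\quad j^*\xi=0 .
\]
Since $H^n(\Spec R,p^*\mathcal H)=0$, we have $p^*\xi=p^*\eta$. Thus the fibre $Q$ of $\xi$ has perfect pullback to $\Spec R$. The high syzygies in a resolution of $Q$ by vector bundles are then locally free, so $Q$ is perfect.

As $j^*\xi=0$, the morphism $\xi$ factors through $G=\mathbf R\Gamma_Z(K_n)[n]$. By adjunction, the map $K\to G$ comes from a morphism
\[
\OO_X\longrightarrow G'=\tau_{\le0}\mathbf R\sHom(K,G).
\]
The complex $G'$ is bounded, and its cohomology sheaves are quasi-coherent, supported on $Z$ and zero in positive degrees. For any resolution of the unit and any $m>c$ we therefore have
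\[
\Hom(T_m^*,G')=H^m(X,Z_m\otimes G')=0 .
\]
Hence $\xi\circ(K\otimes u_m)=0$, and $K\otimes u_m$ factors through $Q$.
\end{proof}

For the converse we need a resolution of the unit whose classes survive at a given wild point.

\begin{lemma}\label{survive}
Let $x$ be a wild point of $X$. There are an algebraically closed field $k$, a finite group scheme $H$ over $k$, a morphism $f\colon BH\to X$ with image $x$, and a resolution of the unit on $X$ such that $f^*u_n\ne0$ in $\D(\Rep H)$ for all $n$.
\end{lemma}

\begin{proof}
Let $G$ be the stabilizer of a geometric point $\Spec k\to X$ over $x$, and let $\ell>0$ be the characteristic of $k$. We first recall why $G$ has a finite subgroup scheme $H$ that is not linearly reductive. By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, an affine algebraic group over $k$ is linearly reductive if and only if its identity component is diagonalizable and has index prime to $\ell$. Suppose that no such $H$ exists. Then the Frobenius kernels of $G$ are diagonalizable. Their weight decompositions of a faithful representation stabilize, so they all lie in one torus. Their union is schematically dense in $G^0$, so $G^0$ is diagonalizable. Moreover $G(k)$ has no element of order $\ell$, and the Jordan decomposition shows that $[G:G^0]$ is prime to $\ell$. This contradicts the wildness of $x$.

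Let $f\colon BH\to X$ be the resulting morphism. Its base change to $\Spec R$ is the quotient of the affine scheme $\Spec k\times_X\Spec R$ by a free action of $H$. So $f$ is affine and $f_*$ is exact.

We construct $L$ inductively, starting from $Z_0=\OO_X$. Given the vector bundle $Z_n$, choose a surjection $P_n\to f^*Z_n$ from a finite-dimensional projective $H$-module. The pullback of $f_*P_n\to f_*f^*Z_n$ along $Z_n\to f_*f^*Z_n$ is an epimorphism onto $Z_n$. Choose a vector bundle $L_n$ that maps to this pullback and surjects onto $Z_n$. By adjunction, $f^*L_n\to f^*Z_n$ factors through $P_n$.

Consequently the kernel of the connecting map $H^n(H,f^*Z_n)\to H^{n+1}(H,f^*Z_{n+1})$ lies in the image of $H^n(H,P_n)$. For $n\ge1$ this group is zero, since projective $H$-modules are injective. For $n=0$ its image is zero, since the trivial module is not projective. So all these connecting maps are injective. Up to sign, $f^*u_n$ is the image of $1\in H^0(H,k)$ under their composite.
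\end{proof}

\begin{prop}\label{necessary}
Let $\pi\colon X\to Y$ be a flat morphism to a noetherian scheme. If $Y$ is not regular at the image $y$ of some wild point of $X$, then cohomology does not act T-nilpotently on $\Dsg(X)$.
\end{prop}

\begin{proof}
Choose $f\colon BH\to X$ and $L$ as in Lemma~\ref{survive}. Let $M$ be the structure sheaf of the reduced closure of $y$, and put $K=\pi^*M$. As $Y$ is a scheme, $\pi f$ factors through $\Spec k$. Since $\pi$ is flat, it follows that
\[
\mathbf Lf^*K\cong\bigoplus_{m\ge0}\Tor_m^{\OO_{Y,y}}(\kappa(y),k)[m],
\]
with trivial action of $H$. All summands are non-zero, because $\OO_{Y,y}$ is not regular. So $(f^*u_n)[m]$ is a retract of the morphism $\mathbf Lf^*(K\otimes u_n)$ for all $m,n\ge0$.

Suppose that $K\otimes u_n$ factors through a perfect complex $Q$. Then $(f^*u_n)[m]$ factors through the bounded complex $\mathbf Lf^*Q$. Its source $f^*Z_n^*[m-n]$ is concentrated in degree $n-m$, and for large $m$ it has no non-zero map to $\mathbf Lf^*Q$. Thus $f^*u_n=0$, a contradiction.
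\end{proof}

\begin{thm}\label{smooth}
Let $X$ be as in Setup~\ref{setup2}. If $X$ is regular at every wild point, then the conditions of Theorem~\ref{stacks} hold. If $X$ is smooth over a noetherian scheme, then the converse is true as well.
\end{thm}

\begin{proof}
If $X\to Y$ is smooth, then $X$ is regular at a point if and only if $Y$ is regular at its image. Now apply Propositions \ref{sufficient} and \ref{necessary}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Representations of group schemes}
Let $R$ be a commutative noetherian ring and $G$ a flat affine group scheme of finite type over $R$. A \emph{lattice} is a $G$-module that is finitely generated and projective over $R$. Assume that every finitely generated $G$-module is a quotient of a lattice. This is so if $G$ is finite. It is also so if $G$ comes by base change from a flat affine group scheme of finite type over a field or a Dedekind domain \cite{Ser}. The stack $BG$ then satisfies Setup~\ref{setup2} and is smooth over $\Spec R$. Theorem~\ref{smooth} gives:

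\begin{cor}\label{groupschemes}
Every $R$-flat $G$-module is a direct limit of lattices if and only if $R_\p$ is regular for every prime $\p$ such that $\kappa(\p)$ has positive characteristic and $G_{\kappa(\p)}$ is not linearly reductive. \qed
\end{cor}

For $\mathbb G_a$, and for $\mathrm{GL}_n$ with $n\ge2$, this means that $R$ is regular at all primes of positive residue characteristic. For constant finite groups, Maschke's theorem gives:

\begin{cor}\label{groups}
Let $R$ be a commutative noetherian ring and $G$ a finite group. Every $R$-flat $RG$-module is a direct limit of $RG$-lattices if and only if $R_\p$ is regular for every prime $\p$ containing $|G|$. \qed
\end{cor}

\begin{ex}
A small instance of the failure can be checked by hand. Let $k$ have characteristic $2$, let $R=k[x]/(x^2)$, and let $G=\{1,g\}$. Put
\[
F=\bigoplus_{n\ge0}Re_n,\qquad ge_n=e_n+xe_{n+1}.
\]
The element $xe_0$ is killed by $x$ and by $g-1$. If $F$ were a direct limit of lattices, there would be a lattice $W$, a map $\varphi\colon W\to F$, and an element $xw\in W$ killed by $g-1$ with $\varphi(xw)=xe_0$. Thus $w$ lies in
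\[
W_0=\{v\in W\mid(g-1)v\in xW\},
\]
and $\varphi(w)\equiv e_0$ modulo $x$. If $(g-1)v=xv'$, then $v'\in W_0$ because $(g-1)^2=0$. Modulo $x$, the element $\varphi(v')$ is obtained from $\varphi(v)$ by the shift $e_n\mapsto e_{n+1}$. So the finite-dimensional image of $W_0$ in $F/xF$ contains every $e_n$, which is absurd.
\end{ex}

\subsection{Stacks with a finite flat cover}
For quotients of schemes by finite groups, the criterion becomes a generation statement.

\begin{cor}\label{finitecover}
Let $X$ be as in Setup~\ref{setup2}, and let $q\colon Y\to X$ be a finite flat surjection from a scheme. The conditions of Theorem~\ref{stacks} hold if and only if the sheaves $q_*M$, with $M$ coherent on $Y$, generate $\Dsg(X)$ as a thick subcategory.
\end{cor}

\begin{proof}
Put $W=(q_*\OO_Y)^*$, and let $\Omega$ be the kernel of the canonical surjection $W\to\OO_X$. The bundles $L_j=\Omega^{\otimes j}\otimes W$ form a resolution of the unit. If $K\otimes u_n$ is stably zero for a coherent $K$, then in $\Dsg(X)$ the object $K$ is a summand of $K\otimes(L_0^*\to\cdots\to L_{n-1}^*)$. Each $K\otimes L_j^*$ has the form $q_*M$ by the projection formula. This proves one implication.

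Conversely, consider the objects $K\in\Dsg(X)$ for which there is an $N$ such that $K\otimes v$ is stably zero for every morphism $v\colon W_1\to W_2[N]$ with $W_1,W_2$ vector bundles. They form a thick subcategory: in a triangle, the bounds for the two outer terms add up to a bound for the middle one, by \eqref{factor}. This subcategory contains each $q_*M$, since $q_*M\otimes v\cong q_*(M\otimes q^*v)$ and $Y$ has finite cohomological dimension. If it is all of $\Dsg(X)$, then cohomology acts T-nilpotently.
\end{proof}

\begin{ex}\label{swap}
Let $k$ have characteristic $2$, let $R=k[x,y]/(x,y)^2$, and let $G=\Z/2$ interchange $x$ and $y$. The only point of $X=[\Spec R/G]$ is both singular and wild. Every coherent sheaf on $X$ is a finite extension of copies of $k$. In $\Dsg(X)$ we have $k\cong(x,y)[1]$, and the ideal $(x,y)$ is $q_*k$ for $q\colon\Spec R\to X$. So the conditions of Theorem~\ref{stacks} hold. For the trivial action of $G$ on the same ring they fail, by Corollary~\ref{groups}.
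\end{ex}

Thus, outside the smooth case of Theorem~\ref{smooth}, the answer depends on the action of the stabilizers on the singularities. Theorem~\ref{stacks} still applies, but we do not know a pointwise form of its criterion in this generality.

\subsection{$\QCoh(X)$ for a scheme}
A scheme has no wild points. So for a noetherian scheme with the resolution property, which is the situation of \cite[Thm.~4]{Bak}, Theorem~\ref{smooth} identifies the semi-flat sheaves with the flat ones and the semi-projective sheaves with the locally projective ones. Theorem~\ref{smooth} applies equally to all stacks in Setup~\ref{setup2} that are regular or of characteristic zero.

\subsection{Comodules}
Let $E$ be $MU$ or $BP$. The graded $E_*E$-comodules form a closed symmetric monoidal Grothendieck category generated by dualizable objects. A comodule is finitely presented if and only if it is so over $E_*$, and it is dualizable if and only if it is finitely generated projective over $E_*$; see Hovey \cite[\S\S1.3--1.4]{Hov}. The ring $E_*$ is a polynomial ring over $\Z$ or $\Z_{(p)}$. It is therefore coherent, and its finitely presented modules have finite projective dimension. So the unit is coherent and its singularity category is zero. Theorem~\ref{coherent} gives:

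\begin{cor}
Every $E_*E$-comodule that is flat over $E_*$ is a direct limit of comodules that are finitely generated and projective over $E_*$. \qed
\end{cor}

\subsection{$\Ch(A)$}
Let $\C_0=\Ch(\Ab)$, and let $A$ be a right coherent ring placed in degree zero. The flat objects are the complexes of flat modules, and the dualizable objects are the bounded complexes of finitely generated projective modules. If every finitely presented right $A$-module has finite projective dimension, then the singularity category of the monoid $A$ is zero.

Conversely, suppose that cohomology acts T-nilpotently, and choose a resolution of the unit by contractible complexes. Totalization $\D^b(\Ch(A))\to\D(A)$ preserves perfect complexes and turns each $K\otimes u_n$ into an isomorphism. So every finitely presented module $K$ is a retract in $\D(A)$ of a perfect complex, and has finite projective dimension. Theorem~\ref{coherent} thus recovers the characterization of regular rings from \cite{II} recalled in the Introduction.

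\end{document}
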